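\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Nodal geometry and the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgiev and Mukherjee proved that a nodal domain on a closed manifold of dimension $n\geq 3$ fills almost all of a small wavelength-scale ball centred at a maximum point of the eigenfunction. We give a short proof of their theorem, including the rate $r_0^{2n/(n-2)}$ and the underlying capacity estimate. It consists of adding one explicit function to the eigenfunction and evaluating the Laplacian at a maximum of the sum. No Brownian motion, heat kernel bound or isocapacitary inequality is needed. We also recover their results on narrow tubular neighbourhoods.
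\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $n\geq 2$, with distance $d$. Let $\varphi_\lambda$ be a real eigenfunction, $-\Delta\varphi_\lambda=\lambda\varphi_\lambda$ with $\lambda>0$, and let $\Omega_\lambda$ be a nodal domain, that is, a component of $\{\varphi_\lambda\neq0\}$. Throughout, $x_0$ is any point of $\Omega_\lambda$ with $|\varphi_\lambda(x_0)|=\max_{\Omega_\lambda}|\varphi_\lambda|$.

Our main question is how much of a ball around $x_0$ can lie outside $\Omega_\lambda$. The answer is due to Georgiev and Mukherjee (Theorem 1.6 of \cite{GM}; the rate is recorded in a remark in Section 4 there). The purpose of this note is to prove it by calculus alone.

\begin{theorem}\label{main}
Let $n\geq3$. There is a constant $C=C(M,g)$ such that for every $r_0>0$,
\begin{equation}\label{rate}
\frac{\Vol\left(B(x_0,r_0\lambda^{-1/2})\setminus\Omega_\lambda\right)}{\Vol\left(B(x_0,r_0\lambda^{-1/2})\right)}\leq C\,r_0^{\frac{2n}{n-2}}.
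\end{equation}
In particular, given $\epsilon_0>0$, the radius $r_0=(\epsilon_0/C)^{\frac{n-2}{2n}}$ ensures that $\Omega_\lambda$ occupies at least the fraction $1-\epsilon_0$ of $B(x_0,r_0\lambda^{-1/2})$.
\end{theorem}

For Euclidean domains, almost inscribed balls with an unspecified centre go back to Lieb \cite{L}; see also \cite{MS}. The proof in \cite{GM} starts from Steinerberger's bound \cite{St} on the probability that Brownian motion from $x_0$ leaves $\Omega_\lambda$. It then uses a comparison of hitting probabilities via Martin capacity, a hitting estimate from \cite{GS}, and the isocapacitary inequality. Rachh and Steinerberger \cite{RS} carried this argument over to Schr\"odinger operators. Charron and Mangoubi (Section 4 of \cite{CM}) gave a PDE proof of (\ref{rate}). It replaces Brownian motion by the heat flow in a condenser, two-sided Gaussian bounds and the principle of not feeling the boundary, and it retains the isocapacitary inequality.

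Weaker rates are more accessible. Mukherjee \cite{Mu} obtains a bound of order $r_0^2$, also for superlevel components, by optional stopping. One may also extend $|\varphi_\lambda|$ by zero outside $\Omega_\lambda$ and regard it as a weak subsolution. The mean value inequality then gives the exponent $2$, and the weak Harnack inequality (Theorem 8.18 of \cite{GT}) gives every exponent below $\frac{2n}{n-2}$. The proof below reaches the full exponent and uses none of these tools.

As in \cite{GM}, Theorem \ref{main} combines with Mangoubi's asymmetry estimate to give the following.

\begin{corollary}\label{inrad}
Let $n\geq 3$. Then $B(x_0,c\lambda^{-\alpha(n)})\subseteq\Omega_\lambda$, where $\alpha(n)=\frac{n-1}{4}+\frac1{2n}$ and $c=c(M,g)>0$.
\end{corollary}

Much larger inscribed balls are now known \cite{CM,Ch}, and their construction starts from (\ref{rate}) or from its capacity version, which our proof also gives (Remark \ref{cap}). The word ``almost'' cannot be dropped: flat tori of dimension $n\geq3$ have nodal domains of inner radius $o(\lambda^{-1/2})$ \cite{Ch}.

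A second question, studied in \cite{St} and \cite{GM}, is whether $\Omega_\lambda$ fits in a narrow neighbourhood $N_\varepsilon(\Sigma):=\{x:\dist(x,\Sigma)<\varepsilon\}$ of a set $\Sigma$. The next statement contains Theorem 1.2 of \cite{GM}, where $\Sigma$ is an admissible union of submanifolds.

\begin{theorem}\label{tube}
There is $r_0=r_0(M,g)>0$ with the following property. Let $\Sigma\subset M$ be closed with empty interior, and suppose that each point within distance $\lambda^{-1/2}$ of $\Sigma$ has a unique nearest point in $\Sigma$. Then $\Omega_\lambda\not\subseteq N_{r_0\lambda^{-1/2}}(\Sigma)$.
\end{theorem}

Their result on intersecting submanifolds has a probabilistic hypothesis. For completeness we treat it separately, as Theorem \ref{alpha}.

\subsection{Basic idea}
Normalize $\varphi_\lambda(x_0)=1$ and let $E=B(x_0,r)\setminus\Omega_\lambda$. We write down a potential $w\geq0$ of $E$ satisfying $\Delta w\geq(2r)^{-2}w$ in $\Omega_\lambda$. The function $\varphi_\lambda+w/\sup w$ exceeds $1$ at $x_0$ but is asymptotically at most $1$ at $\pa\Omega_\lambda$, so it has an interior maximum. The second derivative test there gives
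\[
w(x_0)\lesssim\lambda r^2\sup w .
\]
Since $w(x_0)\gtrsim r^{2-n}\Vol(E)$ and $\sup w\lesssim\Vol(E)^{2/n}$, this is (\ref{rate}).

Using a potential of the complement as a barrier is Landis's idea, from his growth lemma \cite{La}. Comparing the eigenfunction at $x_0$ with harmonic measure or a hitting probability goes back to \cite{Man1,St}, and Lemma \ref{max} is an elliptic form of that comparison. Our contribution is to combine the two by means of an explicit compactly supported kernel, which absorbs the curvature error and makes the auxiliary estimates of \cite{GM,CM} unnecessary.

\subsection{Outline of the paper}
Section \ref{prelim} contains two short lemmas, from which Theorem \ref{main} follows in Section \ref{ball}. Section \ref{tubes} deals with tubular neighbourhoods and is not needed for Theorem \ref{main}.

\section{Preliminaries: polar coordinates, a maximum principle and a kernel}\label{prelim}

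\subsection{Polar coordinates}
In geodesic polar coordinates $(s,\omega)$ about a point $y$, the volume element is $\theta s^{n-1}\,ds\,d\omega$, and $\Delta s=\frac{n-1}{s}+\pa_s\log\theta$. In normal coordinates $g_{ij}=\delta_{ij}+O(s^2)$ and $\pa g_{ij}=O(s)$, uniformly in $y$ by compactness. So we may fix $A>0$, and $R_0>0$ smaller than the injectivity radius, such that $(n+1)AR_0^2\leq1$ and
\begin{equation}\label{polar}
\frac12\leq\theta\leq2,\qquad\Big|\Delta s-\frac{n-1}{s}\Big|\leq As\qquad\text{for }0<s\leq R_0.
\end{equation}
We write $\sigma$ for the area of the Euclidean unit sphere $\mathbb S^{n-1}$, and $\lambda_1$ for the least positive eigenvalue of $M$.

\subsection{A maximum principle}
Put $u:=\varphi_\lambda/\varphi_\lambda(x_0)$. Then
\begin{equation}\label{u}
0\leq u\leq 1=u(x_0)\ \text{ and }\ \Delta u\geq-\lambda\ \text{ in }\Omega_\lambda,\qquad u=0\ \text{ on }\pa\Omega_\lambda.
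\end{equation}

\begin{lemma}\label{max}
Let $R>0$, and let $w\in C^2(\Omega_\lambda)$ be bounded and nonnegative with $\Delta w\geq R^{-2}w$. Then $w(x_0)\leq\lambda R^2\sup_{\Omega_\lambda}w$.
\end{lemma}

\begin{proof}
We may assume that $w(x_0)>0$ and $\sup w=1$. Outside the compact set $\{x\in\Omega_\lambda:u(x)\geq w(x_0)\}$ we have $u+w<w(x_0)+1=(u+w)(x_0)$. Hence $u+w$ attains its maximum over $\Omega_\lambda$ at some $x_1\in\Omega_\lambda$. As $u(x_1)\leq u(x_0)$, we must have $w(x_1)\geq w(x_0)$. Therefore
\[
0\geq\Delta(u+w)(x_1)\geq-\lambda+R^{-2}w(x_1)\geq-\lambda+R^{-2}w(x_0).\qedhere
\]
\end{proof}

\subsection{A kernel}
For $n\geq3$ and $0<R\leq R_0$, set
\[
k(s):=s^{2-n}\,(1-s/R)_+^3,\qquad s>0.
\]
This function is $C^2$ and vanishes for $s\geq R$. Since $R$ is smaller than the injectivity radius, $k(d(x,y))$ is $C^2$ off the diagonal of $M\times M$.

\begin{lemma}\label{kernel}
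For $x\neq y$ we have $\Delta_x\,k(d(x,y))\geq R^{-2}\,k(d(x,y))$.
\end{lemma}

\begin{proof}
Let $s=d(x,y)$. Both sides vanish if $s\geq R$. Otherwise $h:=1-s/R$ lies in $(0,1)$, and differentiation gives
\begin{align*}
k''+\frac{n-1}{s}k'&=s^{2-n}\Big(\frac{6h}{R^2}+\frac{3(n-3)h^2}{Rs}\Big)\geq\frac{6}{R^2}\,s^{2-n}h,\\
s|k'|&=s^{2-n}\Big((n-2)h^3+\frac{3s}{R}h^2\Big)\leq(n+1)\,s^{2-n}h.
\end{align*}
By (\ref{polar}),
\[
\Delta_x\,k(s)=k''+k'\Delta s\geq\Big(\frac{6}{R^2}-(n+1)A\Big)s^{2-n}h\geq R^{-2}k(s).\qedhere
\]
\end{proof}

\section{Almost inscribed ball at a max point}\label{ball}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r=r_0\lambda^{-1/2}$. If $2r>R_0$, then $r_0>\frac12R_0\lambda_1^{1/2}$, and (\ref{rate}) holds for large $C$ because its left side is at most $1$. So let $R:=2r\leq R_0$ and $E:=B(x_0,r)\setminus\Omega_\lambda$. We may assume that $\Vol(E)>0$. Define
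\[
w(x):=\int_Ek(d(x,y))\,dy,\qquad x\in\Omega_\lambda.
\]
Compact subsets of $\Omega_\lambda$ are at positive distance from $E$, so we may differentiate under the integral. By Lemma \ref{kernel}, $w\in C^2(\Omega_\lambda)$ and $\Delta w\geq R^{-2}w$.

Since $k(s)\geq\frac18r^{2-n}$ for $s\leq r$,
\begin{equation}\label{lower}
w(x_0)\geq\tfrac18\,r^{2-n}\Vol(E).
\end{equation}
For an upper bound, split the integral at distance $\rho:=\Vol(E)^{1/n}$ from $x$. Using $k(s)\leq s^{2-n}$, and (\ref{polar}) on the support of $k$, we get
\begin{equation}\label{upper}
w(x)\leq2\sigma\int_0^\rho s\,ds+\rho^{2-n}\Vol(E)=(\sigma+1)\Vol(E)^{2/n}.
\end{equation}
Inserting (\ref{lower}) and (\ref{upper}) in Lemma \ref{max} yields
\[
\Big(\frac{\Vol(E)}{r^n}\Big)^{\frac{n-2}{n}}\leq32(\sigma+1)\,\lambda r^2=32(\sigma+1)\,r_0^2.
\]
As $\Vol(B(x_0,r))\geq\sigma r^n/(2n)$ by (\ref{polar}), this proves (\ref{rate}).
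\end{proof}

\begin{remark}\label{cap}
The same proof bounds capacity. Let $2r\leq R_0$, let $K\subseteq B(x_0,r)\setminus\Omega_\lambda$ be compact, and let $\nu$ be a finite positive measure on $K$ with $\int d(x,y)^{2-n}\,d\nu(y)\leq1$ for all $x$. Then $w(x):=\int k(d(x,y))\,d\nu(y)$ satisfies $w\leq1$ and $w(x_0)\geq\frac18r^{2-n}\nu(K)$. Lemmas \ref{max} and \ref{kernel} give
\[
\nu(K)\leq32\,\lambda r^n.
\]
The supremum of $\nu(K)$ over such measures is the Wiener capacity of $K$, which is comparable to its Newtonian capacity in a normal chart. This is the form of the estimate used in \cite{Ch}.
\end{remark}

\begin{remark}
For $2r\leq R_0$ the constant in (\ref{rate}) depends only on $n$, and we used only that $u$ is $C^2$ in an open set, is continuous on its closure, and satisfies (\ref{u}). In particular Theorem \ref{main} holds for Dirichlet eigenfunctions on a compact manifold with smooth boundary. Indeed, embed it isometrically in a closed manifold of the same dimension. Its small balls of radius $r$ have volume at least $cr^n$ and lie in the corresponding balls of the larger manifold.
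\end{remark}

For the corollary we quote the following result.

\begin{theorem}[\cite{Man2}]\label{asym}
There is $c=c(M,g)>0$ such that, if $\varphi_\lambda$ has a zero in $B(x,r/2)$, then $\Vol(\{\varphi_\lambda>0\}\cap B(x,r))\geq c\lambda^{-\frac{n-1}{2}}\Vol(B(x,r))$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{inrad}]
Let $r=\dist(x_0,\pa\Omega_\lambda)$. Apply Theorem \ref{asym} to the eigenfunction $-u$ on $B(x_0,3r)$. Since $\{u<0\}$ is disjoint from $\Omega_\lambda$, Theorem \ref{main} gives $c\lambda^{-\frac{n-1}{2}}\leq C(9\lambda r^2)^{\frac{n}{n-2}}$. Thus $r\gtrsim\lambda^{-\frac12-\frac{(n-1)(n-2)}{4n}}=\lambda^{-\alpha(n)}$.
\end{proof}

\section{Admissibility conditions and narrow tubes}\label{tubes}

\begin{proof}[Proof of Theorem \ref{tube}]
If $n=2$, we pass to $M\times\mathbb S^1$, $\Sigma\times\mathbb S^1$ and $\Omega_\lambda\times\mathbb S^1$. So let $n\geq3$. Put $\varepsilon=r_0\lambda^{-1/2}$, where $6r_0\leq\min(1,R_0\lambda_1^{1/2})$, and suppose that $\Omega_\lambda\subseteq N_\varepsilon(\Sigma)$. We look for a ball of radius $\varepsilon$ near $x_0$ that misses $N_\varepsilon(\Sigma)$.

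Write $\delta=\dist(\cdot,\Sigma)$, and pick $p\in B(x_0,\varepsilon)$ with $0<\delta(p)<\varepsilon$. Let $z$ maximize $\delta-\frac12d(\cdot,p)$ on the closed ball of radius $4\varepsilon$ about $p$. Then $\frac12d(z,p)<\delta(z)<5\varepsilon$, so $z$ has a unique nearest point $y\in\Sigma$, and $d$ is smooth near $(z,y)$. Move $z$ a distance $t$ along the geodesic directed away from $y$, to a point $z_t$. Any nearest points $y_t\in\Sigma$ to $z_t$ tend to $y$ as $t\to0$, by uniqueness and compactness. Hence
\[
\delta(z_t)-\delta(z)\geq d(z_t,y_t)-d(z,y_t)=t+o(t),
\]
while $\frac12d(\cdot,p)$ grows by at most $t/2$. Maximality therefore forces $d(z,p)=4\varepsilon$, and so $\delta(z)>2\varepsilon$.

It follows that $B(z,\varepsilon)\subseteq B(x_0,6\varepsilon)\setminus\Omega_\lambda$. By (\ref{polar}) and Theorem \ref{main}, $\frac14\,6^{-n}\leq C(6r_0)^{\frac{2n}{n-2}}$, which is false for small $r_0$.
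\end{proof}

Now let $X_t$ be Brownian motion with generator $\Delta$, and let $\psi_K(t,x)$ be the probability that it reaches $K$ by time $t$ when started at $x$. In \cite{GM}, a union $\Sigma$ of submanifolds is called $\alpha$-admissible if, for all small $\varepsilon$,
\begin{equation}\label{adm}
\psi_{\pa B(x,2\varepsilon)\setminus N_\varepsilon(\Sigma)}(4\varepsilon^2,x)\geq\alpha\,\psi_{\pa B(x,2\varepsilon)}(4\varepsilon^2,x)\qquad\text{for all }x\in N_\varepsilon(\Sigma).
\end{equation}
As in their proof, this range of $\varepsilon$ is understood to include $C\lambda^{-1/2}$ for small $C$ independent of $\lambda$. Their Theorem 1.5 is then contained in the following statement. The argument is theirs, with Dynkin's formula replacing the Bessel series and the comparison with $\mathbb R^n$.

\begin{theorem}\label{alpha}
Let $2\varepsilon\leq R_0$ and $\varepsilon^2<\alpha/(6\lambda)$. If (\ref{adm}) holds for this $\varepsilon$, then $\Omega_\lambda\not\subseteq N_\varepsilon(\Sigma)$.
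\end{theorem}

\begin{proof}
Start $X$ at $x_0$ and put $t=4\varepsilon^2$. Dynkin's formula states that $\mathbb Ef(X_T)=f(x_0)+\mathbb E\int_0^T\Delta f(X_s)\,ds$ for smooth $f$ and bounded stopping times $T$. Let $\tau$ and $\tau'$ be the exit times from $\Omega_\lambda$ and $B(x_0,2\varepsilon)$.

Taking $f=u$ and $T=\min(\tau,t)$, we get $\mathbb P(\tau>t)\geq\mathbb Eu(X_T)\geq1-\lambda t$ from (\ref{u}). This is a form of the bound in \cite{St}. Next, $f=d(x_0,\cdot)^2$ has $\Delta f\geq3$ on $B(x_0,2\varepsilon)$ by (\ref{polar}). Taking $T=\min(\tau',t)$, we get $4\varepsilon^2\geq3t\,\mathbb P(\tau'>t)$, so $\mathbb P(\tau'\leq t)\geq\frac23$.

If $\Omega_\lambda\subseteq N_\varepsilon(\Sigma)$, then (\ref{adm}) at $x_0$ gives $\frac23\alpha\leq\mathbb P(\tau\leq t)\leq4\lambda\varepsilon^2$, a contradiction.
\end{proof}

\begin{thebibliography}{Man2}

\bibitem[Ch]{Ch} P. Charron, \emph{Capacity estimates and improved lower bounds for the inner radius of nodal domains}, arXiv:2608.01345 (2026).

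\bibitem[CM]{CM} P. Charron and D. Mangoubi, \emph{The inner radius of nodal domains in high dimensions}, Adv. Math. \textbf{452} (2024), 109787.

\bibitem[GM]{GM} B. Georgiev and M. Mukherjee, \emph{Nodal geometry, heat diffusion and Brownian motion}, Anal. PDE \textbf{11} (2018), 133--148. Numbering follows arXiv:1602.07110.

\bibitem[GS]{GS} A. Grigor'yan and L. Saloff-Coste, \emph{Hitting probabilities for Brownian motion on Riemannian manifolds}, J. Math. Pures Appl. \textbf{81} (2002), 115--142.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[L]{L} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. \textbf{74} (1983), 441--448.

\bibitem[La]{La} E. M. Landis, \emph{$s$-capacity and its applications to the study of solutions of a second-order elliptic equation with discontinuous coefficients}, Math. USSR-Sb. \textbf{5} (1968), 177--204.

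\bibitem[Man1]{Man1} D. Mangoubi, \emph{On the inner radius of a nodal domain}, Canad. Math. Bull. \textbf{51} (2008), 249--260.

\bibitem[Man2]{Man2} D. Mangoubi, \emph{Local asymmetry and the inner radius of nodal domains}, Comm. Partial Differential Equations \textbf{33} (2008), 1611--1621.

\bibitem[MS]{MS} V. Maz'ya and M. Shubin, \emph{Can one see the fundamental frequency of a drum?}, Lett. Math. Phys. \textbf{74} (2005), 135--151.

\bibitem[Mu]{Mu} M. Mukherjee, \emph{Wavelength-scale optional stopping, critical Feynman--Kac gauges, and capacitary spectral inequalities}, arXiv:2608.15650 (2026).

\bibitem[RS]{RS} M. Rachh and S. Steinerberger, \emph{On the location of maxima of solutions of Schr\"odinger's equation}, Comm. Pure Appl. Math. \textbf{71} (2018), 1109--1122.

\bibitem[St]{St} S. Steinerberger, \emph{Lower bounds on nodal sets of eigenfunctions via the heat flow}, Comm. Partial Differential Equations \textbf{39} (2014), 2240--2261.

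\end{thebibliography}
\end{document}
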